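\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=red,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dtree}{d_{\mathrm{tree}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp T1 Theorems with Matrix Weights]{Sharp T1 Theorems for Well-Localized Operators on Matrix Weighted $L^2$ Spaces}
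\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bickel and Wick proved a two-weight T1 theorem for band operators with matrix $A_2$ weights. Its constant depends on the matrix size $d$, the radius $r$ of the band, and the weights. We find the optimal order of this constant in all three parameters: for weights with dyadic $A_2$ characteristic at most $Q\in[2,\infty]$, it is comparable to $\min\{d,\log(dQ)\}+2^{r/4}$. For arbitrary weights it is $2d+O(2^{r/4})$. We also solve the corresponding problems for local testing and for well-localized operators. As a consequence, the best constant in the matrix weighted Carleson Embedding Theorem of Culiuc and Treil is exactly $4d^2$ for every $d$, whereas the known lower bound was of order $\log^2 d$. The tools are a Bellman function with a complex parameter and a weight built from a finite Blaschke product.
\end{abstract}

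\maketitle

\section{Introduction}

Let $d\ge1$ and write $L^2=L^2(\mathbb R,\mathbb C^d)$. A \emph{matrix weight} is a locally integrable function $W$ on $\mathbb R$ whose values are almost everywhere positive definite $d\times d$ matrices. It determines a Hilbert space $L^2(W)$, with
\[
\langle f,g\rangle_W\equiv\int_{\mathbb R}g(x)^*W(x)f(x)\,dx,\qquad \|f\|_W^2\equiv\langle f,f\rangle_W .
\]
Given weights $W,V$ and an operator $T$, a T1 theorem bounds the norm of $f\mapsto T(Wf)$, from $L^2(W)$ to $L^2(V)$, in terms of the action of this map and its adjoint on indicators of intervals. This paper determines how much is lost in such a bound when $T$ is almost diagonal in the Haar basis.

For scalar weights, the T1 theorem for these operators is due to Nazarov-Treil-Volberg \cite{ntv08}. Its constant does not depend on the weights, which made it useful in the solution of the $A_2$ conjecture \cite{h12}. Bickel-Wick \cite{bw} proved a version for matrix $A_2$ weights. Their constant has the form $2^{2r}C(d)$, where $r$ is the radius of the band, times a power of the characteristics of the weights. The last factor comes from a matrix Carleson Embedding Theorem based on \cite{tv97,ikp}.

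Culiuc-Treil \cite{ct} then proved the embedding theorem for arbitrary matrix weights, with constant $4e^2d^2$, and Kraus-Moucha-Roth \cite{kmr} lowered the constant to $4d^2$. Using the theorem of \cite{ct}, Bickel-Culiuc-Treil-Wick \cite{bctw} removed the $A_2$ hypothesis from the T1 theorem. The dimension enters their estimate through the square root of the embedding constant, and hence as a factor of order $d$.

In the unweighted case, however, Nazarov-Pisier-Treil-Volberg \cite{nptv} had shown that the embedding constant is of order $\log^2d$. To our knowledge, no larger lower bound was known with weights. This left the dimensional factor in the T1 theorem somewhere between $\log d$ and $d$. We show that both rates occur, and that the passage from one to the other is governed by the logarithm of the $A_2$ characteristic. We also find the exact rate of growth in $r$.

\subsection{The Main Results}

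The letter $C$ and the symbols $\lesssim$, $\approx$ refer to \emph{absolute} constants, independent in particular of $d$. We write $|\cdot|$ for the Euclidean norm of a vector, $\|\cdot\|$ for the operator norm of a matrix, and $\Id$ for the identity matrix.

Let $\cD$ be the standard dyadic grid. An interval $I\in\cD$ has left and right halves $I_-$ and $I_+$, an $r$-th ancestor $I^{(r)}$, and a Haar function $h_I=|I|^{-1/2}(\one_{I_+}-\one_{I_-})$. Put $W(I)=\int_IW$ and $\av{W}_I=W(I)/|I|$. We use the dyadic characteristic
\[
[W]_{A_2}\equiv\sup_{I\in\cD}\big\|\av{W}_I^{1/2}\av{W^{-1}}_I^{1/2}\big\|^2\in[1,\infty],
\]
which is infinite if $W^{-1}$ is not locally integrable. Equivalently, $[W]_{A_2}$ is the least $Q$ with $\av{W^{-1}}_I\le Q\av{W}_I^{-1}$ for all $I\in\cD$.

If the smallest common ancestor of $I$ and $J$ is $I^{(p)}=J^{(q)}$, set $\dtree(I,J)=p+q$. If there is no common ancestor, set $\dtree(I,J)=\infty$.

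\begin{definition}
A \emph{band operator of radius $r$} is a bounded operator $T$ on $L^2$ such that $\langle Th_Ie,h_Jv\rangle_{L^2}=0$ for all $e,v\in\mathbb C^d$ whenever $\dtree(I,J)>r$.
\end{definition}

Write $T_Wf=T(Wf)$ and $T_V^*g=T^*(Vg)$, and let $\|T_W\|$ be the norm from $L^2(W)$ to $L^2(V)$. When discussing band operators, we take the entries of the weights to be locally square integrable, so that $T_W\one_Ie$ is defined. This assumption is purely qualitative, and it is absent from Section \ref{sec:wl}.

The \emph{global testing constants} $\cT_1,\cT_2$ are the least constants such that
\begin{equation}\label{eq:global}
\|T_W\one_Ie\|_V\le\cT_1\|\one_Ie\|_W,\qquad \|T_V^*\one_Ie\|_W\le\cT_2\|\one_Ie\|_V
\end{equation}
for all $I\in\cD$ and $e\in\mathbb C^d$. The \emph{local testing constants} $\cT_1',\cT_2',\cT_3$ are the least constants such that
\begin{equation}\label{eq:local}
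\begin{gathered}
\|\one_IT_W\one_Ie\|_V\le\cT_1'\|\one_Ie\|_W,\qquad \|\one_IT_V^*\one_Ie\|_W\le\cT_2'\|\one_Ie\|_V,\\
|\langle T_W\one_Ie,\one_Jv\rangle_V|\le\cT_3\|\one_Ie\|_W\|\one_Jv\|_V
\end{gathered}
\end{equation}
for all $e,v\in\mathbb C^d$ and all $I,J\in\cD$ with $2^{-r}|I|\le|J|\le2^r|I|$. These are the testing conditions of \cite{bw}. Clearly $\cT_i'\le\cT_i\le\|T_W\|$ for $i=1,2$, and $\cT_3\le\cT_1$.

Finally, $B(W)^2$ denotes the best constant in the Carleson Embedding Theorem for the weight $W$; see Definition \ref{def:B}. We will prove that
\begin{equation}\label{eq:B}
B(W)\le\min\Big\{2d,\ 7\log\big(12\,d^{3/2}[W]_{A_2}\big)\Big\}.
\end{equation}

\begin{theorem}\label{thm:band}
Let $W,V$ be matrix weights and $T$ a band operator of radius $r$. Then $T_W$ is bounded from $L^2(W)$ to $L^2(V)$ exactly when $\cT_1$ and $\cT_2$ are finite, and
\[
\|T_W\|\le B(W)\cT_1+B(V)\cT_2+C\,2^{r/4}\sqrt{\cT_1\cT_2},
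\]
where $B(W)$ and $B(V)$ obey \eqref{eq:B}.
\end{theorem}

For local testing the dependence on the radius is different.

\begin{theorem}\label{thm:band2}
In the same setting, $T_W$ is bounded exactly when $\cT_1',\cT_2',\cT_3$ are finite, and
\[
\|T_W\|\le B(W)\cT_1'+B(V)\cT_2'+C\,(r+1)2^{r/2}\,\cT_3 .
\]
\end{theorem}

Both theorems are optimal. For $2\le Q\le\infty$, let $\cC(d,Q,r)$ and $\cC'(d,Q,r)$ be the least constants such that
\begin{equation}\label{eq:best}
\|T_W\|\le\cC(d,Q,r)(\cT_1+\cT_2),\qquad \|T_W\|\le\cC'(d,Q,r)(\cT_1'+\cT_2'+\cT_3)
\end{equation}
for all band operators of radius $r$ and all weights with $[W]_{A_2},[V]_{A_2}\le Q$. The value $Q=\infty$ allows arbitrary weights. Set
\[
\beta(d,Q)\equiv\min\{d,\ \log(dQ)\}.
\]

\begin{theorem}\label{thm:sharp}
For all $d\ge1$, $r\ge0$ and $2\le Q\le\infty$,
\[
\cC(d,Q,r)\approx\beta(d,Q)+2^{r/4},\qquad \cC'(d,Q,r)\approx\beta(d,Q)+(r+1)2^{r/2}.
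\]
Moreover, for every $d$ and $\delta>0$ there are a band operator of radius $0$ and a weight $W$, with $W$ and $W^{-1}$ bounded, such that for $V=\Id$,
\[
\cT_1\le1,\qquad\cT_2\le\delta,\qquad\|T_W\|\ge2d-\delta.
\]
In particular, $2d\le\cC(d,\infty,r)\le2d+C2^{r/4}$.
\end{theorem}

The same examples settle the dimensional growth in the embedding theorem.

\begin{theorem}\label{thm:cetsharp}
For every $d\ge1$, the supremum of $B(W)^2$ over all $d\times d$ matrix weights equals $4d^2$. For $2\le Q\le\infty$, the supremum of $B(W)$ over the weights with $[W]_{A_2}\le Q$ is comparable to $\beta(d,Q)$.
\end{theorem}

\begin{remark}
The bound $B(W)\le2d$ is the result of \cite{ct,kmr}, and its optimality for $d=1$ is classical. The fact that no $A_2$ hypothesis is needed for a T1 theorem is due to \cite{bctw}, and the case $W=\Id$ of the logarithmic bound is due to \cite{nptv}. What is new here is the logarithmic bound for $A_2$ weights, the rates in $r$, and the matching lower bounds. The logarithmic bound improves the order $d$ of \cite{bctw,kmr} whenever the logarithms of the characteristics are $o(d)$.

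The estimates in \cite{bctw} are polynomial in $r$, but they require either a larger class of test functions, or a normalized Haar shift and a joint $A_2$ condition. Theorem \ref{thm:sharp} shows that exponential growth is unavoidable under \eqref{eq:global} or \eqref{eq:local} alone.
\end{remark}

\begin{remark}
The characteristic in \cite{bw} is a supremum over all intervals. It dominates ours, so our upper bounds hold for it too. The lower bounds for a prescribed finite $Q$ are proved for the dyadic characteristic only. The weights that give the constant $2d$ are $A_2$ weights in either sense.
\end{remark}

\subsection{Summary and Outline of the Paper}

Section \ref{sec:mart} collects facts about weighted martingale differences. Section \ref{sec:cet} proves \eqref{eq:B}. There we extend the Bellman parameter of \cite{ct} to complex values, find a crude bound that is polynomial in $d$ and $[W]_{A_2}$, and reduce it to its logarithm with the three lines theorem. This use of complex analysis follows \cite{nptv}.

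Section \ref{sec:wl} states the analogues of the main results for well-localized operators, and Section \ref{sec:proof} proves all of the T1 estimates. As in \cite{ntv08,bw,bctw}, the operator is split into two paraproducts and a part near the diagonal. The rates in $r$ come from sorting the last part by common ancestors. Section \ref{sec:sharp} contains the examples and completes the proofs of the sharpness statements.

\section{Weighted Martingale Differences}\label{sec:mart}

Let $\cL$ be the linear span of the functions $\one_Ie$, with $I\in\cD$ and $e\in\mathbb C^d$. It is dense in $L^2(W)$, since a function $f$ orthogonal to $\cL$ has $\int_IWf=0$ for all $I\in\cD$. Define
\[
E_I^Wf\equiv\one_I\,W(I)^{-1}\!\int_IWf,\qquad \Delta_I^W\equiv E_{I_-}^W+E_{I_+}^W-E_I^W .
\]
The operator $E_I^W$ is the orthogonal projection in $L^2(W)$ onto $\{\one_Ie:e\in\mathbb C^d\}$. Hence $\Delta_I^W$ is the orthogonal projection onto the functions $u$ that vanish off $I$, are constant on $I_\pm$, and satisfy $\int Wu=0$. These spaces are mutually orthogonal. They are the spans of the weighted Haar functions of \cite{bw}.

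If $f\in\cL$ is supported in the union of $K_1=[-2^m,0)$ and $K_2=[0,2^m)$, telescoping gives the finite orthogonal expansion
\begin{equation}\label{eq:expand}
f=E_{K_1}^Wf+E_{K_2}^Wf+\sum_{I\subseteq K_1\cup K_2}\Delta_I^Wf .
\end{equation}
We will use the following inequality several times.

\begin{lemma}\label{lem:cs}
If $I\in\cD$, $f\in L^2(W)$, and $X$ is a matrix with $d$ columns, then
\[
\Big|X\int_IWf\Big|\le\|XW(I)^{1/2}\|\,\|\one_If\|_W .
\]
\end{lemma}

\begin{proof}
For a unit vector $v$ we have $v^*X\int_IWf=\langle\one_If,\one_IX^*v\rangle_W$ and $\|\one_IX^*v\|_W=|W(I)^{1/2}X^*v|$. Apply the Cauchy-Schwarz inequality.
\end{proof}

\section{Matrix Carleson Embedding Theorem}\label{sec:cet}

\begin{definition}\label{def:B}
Let $B(W)$ be the least constant with the following property. If $\{A_I\}_{I\in\cD}$ are positive semidefinite matrices, only finitely many of them nonzero, and
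\begin{equation}\label{eq:carl}
\sum_{I\subseteq J}W(I)A_IW(I)\le W(J)\qquad\text{for all }J\in\cD,
\end{equation}
then
\[
\sum_{I\in\cD}\Big|A_I^{1/2}\int_IWf\Big|^2\le B(W)^2\|f\|_W^2\qquad\text{for all }f\in L^2(W).
\]
\end{definition}

By monotone convergence, allowing infinite families does not change $B(W)$. Taking a single nonzero term $A_I=W(I)^{-1}$ shows that $B(W)\ge1$.

\begin{theorem}\label{thm:cet}
Every matrix weight satisfies \eqref{eq:B}.
\end{theorem}

For the rest of the section, fix a finite family satisfying \eqref{eq:carl} and a function $f$ with $\|f\|_W=1$. Put
\[
x_I=\int_IWf,\qquad m_I=W(I)A_IW(I),\qquad M_I=\sum_{J\subseteq I}m_J,\qquad N_I=W(I)^{-1/2}M_IW(I)^{-1/2}.
\]
Then $0\le N_I\le\Id$. For $s\in\mathbb C\setminus(-\infty,-1]$, define
\begin{equation}\label{eq:F}
F_I(s)=m_I^{1/2}\big(W(I)+sM_I\big)^{-1}x_I=m_I^{1/2}W(I)^{-1/2}(\Id+sN_I)^{-1}W(I)^{-1/2}x_I .
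\end{equation}
The function $F=(F_I)_I$ is analytic, with values in a finite-dimensional Euclidean space. Since $|F_I(0)|=|A_I^{1/2}x_I|$, our task is to estimate $|F(0)|$.

The first two lemmas are known. We include their short proofs because the third depends on them.

\begin{lemma}[Culiuc-Treil \cite{ct}]\label{lem:bellman}
For $s>0$ we have $s|F(s)|^2\le1$.
\end{lemma}

\begin{proof}
Let $U_I=W(I)+sM_I$ and
\[
\varphi_I=x_I^*U_I^{-1}x_I=\max_{v\in\mathbb C^d}\big(2\operatorname{Re}v^*x_I-v^*U_Iv\big).
\]
Use $v=U_I^{-1}x_I$ as a competitor for both halves of $I$. As $U_{I_-}+U_{I_+}=U_I-sm_I$, this gives
\[
\varphi_{I_-}+\varphi_{I_+}\ge\varphi_I+s|F_I(s)|^2 .
\]
Also $0\le\varphi_I\le|W(I)^{-1/2}x_I|^2\le\|\one_If\|_W^2$ by Lemma \ref{lem:cs}. Now sum over finitely many consecutive generations that contain every $I$ with $A_I\neq0$, and telescope.
\end{proof}

\begin{lemma}[\cite{ct,kmr}]\label{lem:2d}
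We have $|F(0)|\le2d$. Hence $B(W)\le2d$ for every weight $W$.
\end{lemma}

\begin{proof}
By Cramer's rule, $P_I(s)=\det(\Id+sN_I)F_I(s)$ is a polynomial of degree at most $d-1$. Let $P=(P_I)_I$. Lemma \ref{lem:bellman} gives $|P(s)|\le(1+s)^ds^{-1/2}$ for $s>0$. Therefore
\[
t(\theta)=\sin\theta\,\cos^{2d-1}\theta\;P(\tan^2\theta)
\]
is a trigonometric polynomial of degree at most $2d$ with $|t|\le1$. Bernstein's inequality yields $|F(0)|=|t'(0)|\le2d$.
\end{proof}

For $A_2$ weights we can also control $F$ off the real axis.

\begin{lemma}\label{lem:crude}
If $Q=[W]_{A_2}<\infty$, then $|F(s)|\le12\,d^{3/2}Q$ whenever $\operatorname{Re}s\ge-\frac12$.
\end{lemma}

\begin{proof}
Let $\mu_I=|I|\tr(W(I)^{-1}m_I)$. For the given $s$ we have $\|(\Id+sN_I)^{-1}\|\le2$, so \eqref{eq:F} gives
\begin{equation}\label{eq:crude}
|F(s)|^2\le4\sum_Ix_I^*\widetilde A_Ix_I,\qquad\text{where }\widetilde A_I=\frac{\mu_I}{|I|}W(I)^{-1}.
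\end{equation}
We will apply Lemma \ref{lem:2d} to the family $\{\widetilde A_I\}$.

First we show that
\begin{equation}\label{eq:mu}
\sum_{I\subseteq J}\mu_I\le2d\log(2Q)\,|J|\qquad\text{for all }J\in\cD .
\end{equation}
Let $U_I=W(I)+M_I\le2W(I)$ and $\ell_I=|I|\log\det(U_I/|I|)$. The function $\log\det$ is concave, so it lies below its tangent at $U_I/|I|$. Since $U_{I_-}+U_{I_+}=U_I-m_I$, we obtain
\[
\ell_{I_-}+\ell_{I_+}\le\ell_I-|I|\tr(U_I^{-1}m_I)\le\ell_I-\tfrac12\mu_I .
\]
Telescope down to a partition of $J$ into dyadic intervals $K$ so short that $M_K=0$. Using $\av W_K^{-1}\le\av{W^{-1}}_K$, and then concavity again, we get
\[
\frac12\sum_{I\subseteq J}\mu_I\le\ell_J+\sum_K|K|\log\det\av{W^{-1}}_K\le|J|\log\det\big(2\av W_J\av{W^{-1}}_J\big)\le d\log(2Q)\,|J| .
\]
This proves \eqref{eq:mu}.

Next fix $e\ne0$ and $I\in\cD$, and let $w=e^*We$ and $e'=\av W_Ie$. Almost everywhere,
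\[
\av w_I=e^*e'\le w^{1/2}\,|W^{-1/2}e'| .
\]
Take square roots, average over $I$, and apply Cauchy-Schwarz twice. The result is
\[
\av w_I\le\av{w^{1/2}}_I\big(e'^*\av{W^{-1}}_Ie'\big)^{1/2}\le\av{w^{1/2}}_I\big(Q\av w_I\big)^{1/2},
\]
that is, $\av w_I\le Q\av{w^{1/2}}_I^2$. We now use \eqref{eq:mu} and the scalar Carleson Embedding Theorem, which is Lemma \ref{lem:2d} for $d=1$ and weight $1$:
\[
\sum_{I\subseteq J}e^*W(I)\widetilde A_IW(I)e=\sum_{I\subseteq J}\mu_I\av w_I\le Q\sum_{I\subseteq J}\mu_I\av{w^{1/2}}_I^2\le8dQ\log(2Q)\;e^*W(J)e .
\]
Since $\log(2Q)\le Q$, Lemma \ref{lem:2d} bounds the right side of \eqref{eq:crude} by $4\cdot4d^2\cdot8dQ^2=128\,d^3Q^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cet}]
By Lemma \ref{lem:2d}, only the logarithmic bound remains. Let $\Theta=12\,d^{3/2}[W]_{A_2}<\infty$ and $\Gamma(z)=zF(z^2)$. If $|\operatorname{Im}z|\le\frac12$, then $\operatorname{Re}z^2\ge-\frac14$. So $\Gamma$ is analytic near this strip, and $|\Gamma(z)|\le\Theta|z|$ on it by Lemma \ref{lem:crude}. On the real axis, $|\Gamma|\le1$ by Lemma \ref{lem:bellman}.

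Apply the three lines theorem to $\Gamma(z)/(z+i)$ in the upper half of the strip, and to $\Gamma(z)/(z-i)$ in the lower half. This gives
\[
|\Gamma(z)|\le(1+|z|)\,\Theta^{2|\operatorname{Im}z|},\qquad|\operatorname{Im}z|\le\tfrac12 .
\]
On the circle $|z|=(2\log\Theta)^{-1}$, whose radius is less than $\frac14$, we therefore have $|\Gamma|\le\frac54\exp(1)<\frac72$. Cauchy's estimate gives $|F(0)|=|\Gamma'(0)|\le7\log\Theta$.
\end{proof}

\section{Well-Localized Operators}\label{sec:wl}

An operator $T_W$ \emph{acting formally} from $L^2(W)$ to $L^2(V)$ is a sesquilinear form on $\cL\times\cL$, written $\langle T_Wf,g\rangle_V$. Its formal adjoint is defined by $\langle T_V^*g,f\rangle_W=\overline{\langle T_Wf,g\rangle_V}$. The norms in \eqref{eq:global} and \eqref{eq:local} are understood by duality. For example, $\|\one_IT_W\one_Ie\|_V$ is the supremum of $|\langle T_W\one_Ie,g\rangle_V|$ over all $g\in\cL$ supported in $I$ with $\|g\|_V\le1$.

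\begin{definition}\label{def:wl}
We call $T_W$ \emph{$r$-lower triangular} if, for all $e\in\mathbb C^d$ and $g\in\cL$,
\[
\langle T_W\one_Ie,\Delta_J^Vg\rangle_V=0\qquad\text{whenever }|J|\le2|I|\text{ and }I\cap J^{(r)}=\emptyset .
\]
It is \emph{well-localized with radius $r$} if $T_W$ and $T_V^*$ are both $r$-lower triangular.
\end{definition}

This is equivalent to the definition in \cite{bw}; compare the reformulation by supports in \cite{benge}. In \cite{bw}, vanishing is required for $|J|\le2|I|$ in two cases: when $J\not\subseteq I^{(r+1)}$, and when $|J|\le2^{-r}|I|$ and $J\not\subseteq I$. Each case forces $I\cap J^{(r)}=\emptyset$. Conversely, if $I\cap J^{(r)}=\emptyset$, then every dyadic subinterval of $I$ of length $|J|/2$ falls under the first case.

By linearity, an $r$-lower triangular operator satisfies
\begin{equation}\label{eq:vanish}
\langle T_Wu,\Delta_J^Vg\rangle_V=0
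\end{equation}
whenever $u\in\cL$ vanishes on $J^{(r)}$ and is constant on each dyadic interval of length $|J|/2$.

Here are the counterparts of Theorems \ref{thm:band}--\ref{thm:sharp}.

\begin{theorem}\label{thm:wl}
Let $W,V$ be arbitrary matrix weights, and let $T_W$ be well-localized with radius $r$. If $\cT_1,\cT_2$ are finite, then
\[
\|T_W\|\le B(W)\cT_1+B(V)\cT_2+C\,2^{r/2}\sqrt{\cT_1\cT_2}.
\]
If $\cT_1',\cT_2',\cT_3$ are finite, then
\[
\|T_W\|\le B(W)\cT_1'+B(V)\cT_2'+C\,2^r\,\cT_3 .
\]
\end{theorem}

\begin{theorem}\label{thm:wlsharp}
For well-localized operators with radius $r$, the least constants in the two inequalities \eqref{eq:best} are comparable to $\beta(d,Q)+2^{r/2}$ and $\beta(d,Q)+2^r$, respectively.

Moreover, let $a_1,a_2>0$. The supremum of $\|T_W\|$ over all weights and all well-localized operators with radius $0$ such that $\cT_1\le a_1$ and $\cT_2\le a_2$ is at least $2d(a_1+a_2)$.
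\end{theorem}

Band operators have one additional cancellation property, which accounts for their better dependence on $r$.

\begin{lemma}\label{lem:band}
If $T$ is a band operator of radius $r$, then $T_W$ is well-localized with radius $r$. In addition, $\langle T_W\Delta_I^Wf,\Delta_J^Vg\rangle_V=0$ if $I\cap J=\emptyset$ and $\dtree(I,J)>r$.
\end{lemma}

\begin{proof}
The function $V\Delta_J^Vg\in L^2$ vanishes off $J$ and has integral zero. So its Haar expansion involves only intervals $J'\subseteq J$. Any interval within tree distance $r$ of such a $J'$ lies in $J^{(r)}$. Hence $T^*(V\Delta_J^Vg)$ vanishes off $J^{(r)}$, and $T_W$ is $r$-lower triangular. The same argument applies to $T_V^*$.

Likewise, $W\Delta_I^Wf$ involves only Haar functions $h_{I'}$ with $I'\subseteq I$. If $I$ and $J$ are disjoint, then $\dtree(I',J')\ge\dtree(I,J)$, which gives the last claim.
\end{proof}

\section{Proofs of Theorems \ref{thm:band}, \ref{thm:band2} and \ref{thm:wl}}\label{sec:proof}

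Let $T_W$ be well-localized with radius $r$. Fix $f,g\in\cL$ with $\|f\|_W=\|g\|_V=1$, both supported in $K_1\cup K_2$ as in \eqref{eq:expand}. Let $\cD'$ be the set of dyadic intervals contained in $K_1$ or $K_2$. For $J\in\cD'$, let $\widehat J$ be the smaller of $J^{(r)}$ and the interval $K_i$ that contains $J$. We drop the superscripts on $E_I$ and $\Delta_I$, since $f$ always goes with $W$ and $g$ with $V$. We also write $E=E_{K_1}+E_{K_2}$.

\subsection{Paraproducts}

Define the finite sums
\[
\pi_1=\sum_{J\in\cD'}\langle T_WE_{\widehat J}f,\Delta_Jg\rangle_V,\qquad \pi_2=\sum_{I\in\cD'}\langle T_W\Delta_If,E_{\widehat I}\,g\rangle_V .
\]

\begin{lemma}\label{lem:para}
We have $|\pi_1|\le B(W)\cT_1'$ and $|\pi_2|\le B(V)\cT_2'$.
\end{lemma}

\begin{proof}
By symmetry we only treat $\pi_1$. Let $J$ range over the finitely many intervals of $\cD'$ with $\Delta_Jg\ne0$. The functions $\psi_J=\Delta_Jg/\|\Delta_Jg\|_V$ are orthonormal in $L^2(V)$. Define vectors $\alpha_J$ and matrices $A_I$ by
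\[
\alpha_J^*e=\langle T_W\one_{\widehat J}\,e,\psi_J\rangle_V,\qquad A_I=\sum_{J:\,\widehat J=I}W(I)^{-1}\alpha_J\alpha_J^*W(I)^{-1}.
\]
By Cauchy-Schwarz,
\[
|\pi_1|^2\le\sum_J|\langle T_WE_{\widehat J}f,\psi_J\rangle_V|^2=\sum_I\Big|A_I^{1/2}\int_IWf\Big|^2 .
\]

Let $K\in\cD'$ and $\widehat J\subseteq K$. Either $\widehat J=K$, or $\widehat J=J^{(r)}$ and \eqref{eq:vanish} applies to $u=\one_{K\setminus\widehat J}\,e$. In both cases $\alpha_J^*e=\langle T_W\one_Ke,\psi_J\rangle_V$. Bessel's inequality then gives
\[
\sum_{I\subseteq K}e^*W(I)A_IW(I)e=\sum_{J:\,\widehat J\subseteq K}|\langle T_W\one_Ke,\psi_J\rangle_V|^2\le\|\one_KT_W\one_Ke\|_V^2\le(\cT_1')^2\,e^*W(K)e .
\]
For $K\notin\cD'$, the sum on the left either vanishes or equals the sum for some $K_i\subseteq K$, so the same bound holds. The lemma now follows from Definition \ref{def:B}.
\end{proof}

\subsection{Small Lemmas}

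For $p,q\ge0$, let $\Sigma_{p,q}$ be the sum of $\langle T_W\Delta_If,\Delta_Jg\rangle_V$ over the pairs $I,J\in\cD'$ whose smallest common ancestor is $I^{(p)}=J^{(q)}$.

\begin{lemma}\label{lem:decomp}
We have
\[
\langle T_Wf,g\rangle_V=\langle T_WEf,Eg\rangle_V+\pi_1+\pi_2+\sum_{0\le p,q\le r}\Sigma_{p,q}.
\]
For a band operator of radius $r$, only the terms with $p+q\le r$ can be nonzero.
\end{lemma}

\begin{proof}
Expand $f$ and $g$ by \eqref{eq:expand}. For $J\in\cD'$, the function
\[
u=Ef+\sum_{I\in\cD':\,I\supsetneq J^{(r)}}\Delta_If-E_{\widehat J}f
\]
vanishes on $J^{(r)}$ and is constant on dyadic intervals of length $|J|/2$. By \eqref{eq:vanish}, the terms $\langle T_WEf,\Delta_Jg\rangle_V$, together with the terms $\langle T_W\Delta_If,\Delta_Jg\rangle_V$ for $I\supsetneq J^{(r)}$, therefore add up to $\pi_1$. In the same way, the terms $\langle T_W\Delta_If,Eg\rangle_V$ and those with $J\supsetneq I^{(r)}$ add up to $\pi_2$.

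Consider a remaining pair $I,J$ with a nonzero contribution, and suppose that $|I|\ge|J|$. By \eqref{eq:vanish}, $I$ meets $J^{(r)}$. Since $I$ does not strictly contain $J^{(r)}$, we get $I\subseteq J^{(r)}$, and so $p\le q\le r$. The case $|I|\le|J|$ is symmetric. Conversely, no pair with $p,q\le r$ was used in $\pi_1$ or $\pi_2$. This proves the formula.

If $p,q\le r<p+q$, then $p,q\ge1$, so $I$ and $J$ are disjoint. The last claim thus follows from Lemma \ref{lem:band}.
\end{proof}

\begin{lemma}\label{lem:block}
For $0\le p,q\le r$,
\[
|\Sigma_{p,q}|\le\sqrt2\,\min\{2^{p/2}\cT_1,\,2^{q/2}\cT_2\},\qquad|\Sigma_{p,q}|\le2\cdot2^{(p+q)/2}\,\cT_3 .
\]
The term $\langle T_WEf,Eg\rangle_V$ obeys the same bounds as $\Sigma_{0,0}$.
\end{lemma}

\begin{proof}
Suppose that $u$ is a sum of at most $n$ disjointly supported functions $\one_Ie$, and $v$ is a sum of at most $n'$ disjointly supported functions $\one_Je'$. The triangle and Cauchy-Schwarz inequalities give
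\begin{equation}\label{eq:count}
|\langle T_Wu,v\rangle_V|\le\min\{\sqrt n\,\cT_1,\sqrt{n'}\,\cT_2\}\,\|u\|_W\|v\|_V .
\end{equation}
If all the ratios $|J|/|I|$ lie in $[2^{-r},2^r]$, the minimum can be replaced by $\sqrt{nn'}\,\cT_3$. Taking $n=n'=2$ handles $\langle T_WEf,Eg\rangle_V$.

For $P\in\cD'$, put $u_P=\sum_{I^{(p)}=P}\Delta_If$ and $v_P=\sum_{J^{(q)}=P}\Delta_Jg$. Then
\[
\Sigma_{p,q}=\begin{cases}
\sum_P\langle T_Wu_P,v_P\rangle_V,& pq=0,\\[2pt]
\sum_P\sum_\pm\langle T_W\one_{P_\pm}u_P,\one_{P_\mp}v_P\rangle_V,& pq\ne0 .
\end{cases}
\]
In either line, the functions in the first slot are mutually orthogonal pieces of the expansion of $f$, and those in the second slot are mutually orthogonal pieces of the expansion of $g$. Each term satisfies \eqref{eq:count} with $n=2^{p+1}$ and $n'=2^{q+1}$, and the ratio of lengths is $2^{p-q}\in[2^{-r},2^r]$. Sum using Cauchy-Schwarz.
\end{proof}

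\subsection{Proofs of the Theorems}

The testing conditions are clearly necessary. For sufficiency, Lemmas \ref{lem:para}--\ref{lem:block} and the density of $\cL$ reduce matters to summing the bounds for $\Sigma_{p,q}$.

\begin{proof}[Proof of Theorem \ref{thm:band} and the first part of Theorem \ref{thm:wl}]
Fix $k$ and let $X=2^{k/4}\sqrt{\cT_1\cT_2}$. If $p+q=k$, the numbers $2^{p/2}\cT_1$ and $2^{q/2}\cT_2$ have product $X^2$, so their minimum is at most $X$. As $p$ varies, the minima lie in two geometric progressions of ratio $\sqrt2$. Hence
\[
\sum_{p+q=k}\min\{2^{p/2}\cT_1,\,2^{q/2}\cT_2\}\le\frac{2X}{1-2^{-1/2}}\le7\cdot2^{k/4}\sqrt{\cT_1\cT_2}.
\]
Sum over $k\le r$ for band operators, and over $k\le2r$ for well-localized operators. For the paraproducts, use $\cT_i'\le\cT_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:band2} and the second part of Theorem \ref{thm:wl}]
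Use the second bound of Lemma \ref{lem:block}, together with
\[
\sum_{p+q\le r}2^{(p+q)/2}\lesssim(r+1)2^{r/2},\qquad\sum_{p,q\le r}2^{(p+q)/2}\lesssim2^r .\qedhere
\]
\end{proof}

\section{Sharpness}\label{sec:sharp}

Our first two examples are \emph{Haar multipliers}, that is, finite sums
\[
Tf=\sum_Ih_I\,T_I\int fh_I
\]
with $d\times d$ matrices $T_I$. These are band operators of radius $0$. In both examples $V=\Id$, so that $\|T_Wf\|_V^2=\sum_I|T_I\int Wfh_I|^2$. The dual testing condition is then easy to check.

\begin{lemma}\label{lem:dual}
For a Haar multiplier and $V=\Id$, we have $\cT_2\le3\max_I\|T_I\av W_I^{1/2}\|$.
\end{lemma}

\begin{proof}
We have $T^*\one_Jv=\sum_{I\supsetneq J}\pm|J||I|^{-1/2}h_IT_I^*v$ and $\|h_IT_I^*v\|_W=|\av W_I^{1/2}T_I^*v|$. Now use the triangle inequality and $\sum_{k\ge1}2^{-k/2}<3$.
\end{proof}

\subsection{The Constant $2d$}

The next example is modeled on a fact from linear systems theory. The supremum norm of a stable, strictly proper transfer function of degree $d$ is at most $2d$ times its Hankel norm, and widely separated poles show that this factor is sharp; see \cite{enns,glover}. No result from that theory is used in the proof.

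\begin{proposition}\label{prop:2d}
Let $d\ge1$ and $0<\eps\le\frac1{10}$. There are a Haar multiplier $T$ and a weight $W$ taking finitely many values such that, with $V=\Id$,
\[
[W]_{A_2}\le3\eps^{-2d-2},\qquad\cT_1\le1+17\eps,\qquad\cT_2\le9\eps,\qquad\|T_W\|\ge2d(1-8\eps).
\]
\end{proposition}

We begin with the linear algebra. For $1\le j\le d$, put $\lambda_j=1-\eps^{2j}$ and $b_j=(1-\lambda_j^2)^{1/2}$. Let $b=(b_j)$ be the corresponding column vector, and define
\[
\Lambda=\diag(\lambda_j),\qquad S=\diag\big((-1)^{d-j}\big),\qquad c=Sb,\qquad y=(\Id-\Lambda)^{-1}b,
\]
\[
G=\sum_{k\ge0}\Lambda^kbb^*\Lambda^k=\Big(\frac{b_ib_j}{1-\lambda_i\lambda_j}\Big)_{i,j=1}^d .
\]
Then $G-\Lambda G\Lambda=bb^*$ and $G_{jj}=1$. For $i<j$ we have $b_ib_j\le2\eps^{i+j}$ and $1-\lambda_i\lambda_j\ge\eps^{2i}$, so $0<G_{ij}\le2\eps^{j-i}$. Summing along rows gives
\begin{equation}\label{eq:G}
\|G-\Id\|\le\frac{4\eps}{1-\eps}\le5\eps\le\frac12 .
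\end{equation}
It follows that
\begin{equation}\label{eq:eta}
\eta\equiv(c^*G^{-1}c)^{1/2}\le\sqrt2\,|b|\le3\eps .
\end{equation}
The factor $2d$ comes from the following computation.

\begin{lemma}\label{lem:blaschke}
We have $c^*G^{-1}y\ge\sum_j(1+\lambda_j)\ge2d-\eps$.
\end{lemma}

\begin{proof}
The Blaschke product $\theta(z)=\prod_j\frac{z-\lambda_j}{1-\lambda_jz}$ satisfies $\theta(1)=1$. So the rational function $(1-\theta(z))/(1-z)$ vanishes at infinity, and its only poles are simple ones at the points $1/\lambda_j$. Computing residues, we find
\[
\frac{1-\theta(z)}{1-z}=\sum_{j=1}^d\frac{\gamma_j}{1-\lambda_jz},\qquad\gamma_j=(1+\lambda_j)\prod_{i\ne j}\frac{1-\lambda_i\lambda_j}{\lambda_j-\lambda_i}.
\]
Each factor in the last product has modulus at least $1$, and exactly $d-j$ of them are negative. Hence $(-1)^{d-j}\gamma_j\ge1+\lambda_j$.

Setting $z=\lambda_i$ gives $\sum_j\gamma_j/(1-\lambda_i\lambda_j)=1/(1-\lambda_i)$ for each $i$. This says that $G^{-1}y=(\gamma_j/b_j)_j$. Therefore $c^*G^{-1}y=\sum_j(-1)^{d-j}\gamma_j$, and the lemma follows.
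\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:2d}]
Set
\[
\tau=1-\eps^{2d+2},\qquad L=\tau\Lambda,\qquad R=G-LGL=\tau^2bb^*+(1-\tau^2)G .
\]
Note that $L^2\ge\frac12\Id$.

\smallskip\noindent\emph{Step 1: The weight and the operator.}
Let $\cS_0=\{[0,1)\}$, and let $\cS_{n+1}$ consist of the two halves of $I_-$ for all $I\in\cS_n$. Thus $\cS_n$ has $2^n$ intervals, each of length $4^{-n}$. Fix a large integer $N$ and let $\cS=\bigcup_{n<N}\cS_n$. The intervals $I_+$ with $I\in\cS$, together with those of $\cS_N$, partition $[0,1)$. Define
\[
W=\begin{cases}
2^{n+1}L^nRL^n&\text{on }I_+,\text{ for }I\in\cS_n,\ n<N,\\
2^NL^NGL^N&\text{on }I\in\cS_N,\\
G&\text{off }[0,1).
\end{cases}
\]
Since $R+LGL=G$, downward induction on $n$ gives
\begin{equation}\label{eq:WI}
W(I)=2^{-n}L^nGL^n\qquad\text{for }I\in\cS_n,\ 0\le n\le N .
\end{equation}
Let $e_1$ be the first coordinate vector. For $I\in\cS_n$ with $n<N$, put
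\[
\xi_I=2^{n/2}L^{-n}G^{-1}c,\qquad T_I=|I|^{1/2}e_1\xi_I^*,
\]
and let $T_I=0$ for $I\notin\cS$. By \eqref{eq:WI},
\[
\|T_I\av W_I^{1/2}\|=|W(I)^{1/2}\xi_I|=\eta\qquad\text{for }I\in\cS .
\]
So $\cT_2\le3\eta\le9\eps$, by Lemma \ref{lem:dual} and \eqref{eq:eta}.

Define maps $\cE,\cE':L^2(W)\to\ell^2(\cS)$ by
\[
(\cE u)_I=\xi_I^*\int_IWu,\qquad(\cE'u)_I=\xi_I^*\int_{I_+}Wu .
\]
The intervals $I_+$ are disjoint, so $\|\cE'\|\le\eta$ by Lemma \ref{lem:cs}. Since $h_I=|I|^{-1/2}(2\cdot\one_{I_+}-\one_I)$, we have $\|T_Wu\|_V=\|2\cE'u-\cE u\|$. Hence
\begin{equation}\label{eq:close}
\big|\,\|T_Wu\|_V-\|\cE u\|\,\big|\le6\eps\|u\|_W .
\end{equation}

\smallskip\noindent\emph{Step 2: The characteristic.}
Let $I\in\cS_n$. Every value of $W$ on $I$ is at least $(1-\tau^2)2^kL^kGL^k$ for some $k\ge n$. By \eqref{eq:G} and the inequality $2L^2\ge\Id$,
\[
2^kL^kGL^k\ge\tfrac12\,2^kL^{2k}\ge\tfrac12\,2^nL^{2n}\ge\tfrac13\,2^nL^nGL^n=\tfrac13\av W_I .
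\]
Thus $W\ge\frac13(1-\tau^2)\av W_I$ on $I$. The same inequality holds for the left half of any member of $\cS$, because that half has the same average as each of its two children. It also holds for the ancestors of $[0,1)$, where the average is $G$. On every other dyadic interval, $W$ is constant. Inverting and averaging, we get $[W]_{A_2}\le3/(1-\tau^2)\le3\eps^{-2d-2}$.

\smallskip\noindent\emph{Step 3: The testing condition.}
Fix $J\in\cD$ and $e\in\mathbb C^d$. For $I\in\cS\cap\cS_n$ we have $\xi_I^*W(I)e=2^{-n/2}c^*L^ne$. So if $K\in\cS\cap\cS_m$, then
\begin{align*}
\sum_{I\in\cS,\,I\subseteq K}|\xi_I^*W(I)e|^2&=2^{-m}\sum_{m\le n<N}|c^*L^ne|^2\le2^{-m}\sum_{k\ge0}|b^*\Lambda^kSL^me|^2\\
&=2^{-m}|G^{1/2}SL^me|^2\le\frac{1+5\eps}{1-5\eps}\,e^*W(K)e .
\end{align*}
The last step uses \eqref{eq:G}, \eqref{eq:WI}, and the fact that $S$ is unitary. Summing over the maximal $K\in\cS$ contained in $J$, we see that the intervals $I\subseteq J$ contribute at most $(1+20\eps)\|\one_Je\|_W^2$ to $\|\cE\one_Je\|^2$.

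Now let $I_0\subsetneq I_1\subsetneq\cdots$ be the members of $\cS$ that strictly contain $J$. For $k\ge1$ we have
\begin{equation}\label{eq:decay}
W(I_{k-1})=\tfrac12W\big((I_k)_-\big)\le\tfrac12W(I_k).
\end{equation}
Hence $W(J)\le2^{-k}W(I_k)$, and Lemma \ref{lem:cs} gives $|\xi_{I_k}^*W(J)e|^2\le2^{-k}\eta^2\|\one_Je\|_W^2$. Altogether,
\begin{equation}\label{eq:Etest}
\|\cE\one_Je\|\le(1+20\eps+2\eta^2)^{1/2}\|\one_Je\|_W\le(1+11\eps)\|\one_Je\|_W .
\end{equation}
With \eqref{eq:close}, this gives $\cT_1\le1+17\eps$.

\smallskip\noindent\emph{Step 4: The norm.}
Define
\[
f=\begin{cases}
L^{-n}R^{-1}(\Id-L)y&\text{on }I_+,\text{ for }I\in\cS_n,\ n<N,\\
L^{-N}G^{-1}y&\text{on }I\in\cS_N,\\
0&\text{off }[0,1).
\end{cases}
\]
For $I\in\cS_n$ with $n<N$, we have $\int_{I_+}Wf=2^{-n}L^n(\Id-L)y$. Downward induction then shows that $\int_IWf=2^{-n}L^ny$ for all $I\in\cS_n$ and $n\le N$. Thus $(\cE f)_I=2^{-n/2}c^*G^{-1}y$ for $n<N$. Writing $\kappa=|R^{-1/2}(\Id-L)y|>0$, we obtain
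\begin{equation}\label{eq:norms}
\|\cE f\|^2=N(c^*G^{-1}y)^2,\qquad\|f\|_W^2=N\kappa^2+y^*G^{-1}y .
\end{equation}

To estimate $\kappa$, write $(\Id-L)y=b+(1-\tau)\Lambda y$. Since $R\ge\tau^2bb^*$, we have $|R^{-1/2}b|\le1/\tau$. Also $R\ge\frac12(1-\tau)\Id$ and
\[
|y|^2=\sum_j\frac{1+\lambda_j}{1-\lambda_j}\le3\eps^{-2d}.
\]
Therefore
\begin{equation}\label{eq:kappa}
\kappa\le\frac1\tau+\sqrt{2(1-\tau)}\,|y|\le\frac1\tau+\sqrt6\,\eps\le1+3\eps .
\end{equation}
Choose $N$ so large that $\|f\|_W^2\le N(1+4\eps)^2$. By Lemma \ref{lem:blaschke} and \eqref{eq:close},
\[
\|T_W\|\ge\frac{2d-\eps}{1+4\eps}-6\eps\ge2d(1-8\eps).\qedhere
\]
\end{proof}

\subsection{The Term $\log d$}

The next example combines the Hilbert matrix construction for the unweighted embedding theorem (see \cite{nptv}) with the triangular block weights of Gillespie-Pott-Treil-Volberg \cite{gptv}. The point to be checked is that the testing constants stay bounded. We use the Rademacher functions
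\[
\rho_m=\sum_{I\subseteq[0,1),\ |I|=2^{-m}}|I|^{1/2}h_I,\qquad m\ge0 .
\]

\begin{proposition}\label{prop:log}
Let $d=2n$. There are a Haar multiplier $T$ and a weight $W$ taking finitely many values such that, with $V=\Id$,
\[
[W]_{A_2}\le2,\qquad\cT_1+\cT_2\lesssim1,\qquad\|T_W\|\gtrsim\log d .
\]
\end{proposition}

\begin{proof}
Let $e_1,\dots,e_n$ be the standard basis of $\mathbb C^n$, and let $H_k=\sum_{l\le k}1/l$. For $1\le j\le n$, put $\sigma_j=\rho_{2j-2}$ and $\omega_j=\rho_{2j-1}$. Define
\[
\phi_j=\frac14\sum_{k\le j}\frac{\sigma_ke_k}{j-k+1},\qquad\Phi=\sum_{j=1}^n\omega_j\phi_je_j^*,\qquad U_\Phi=\begin{pmatrix}\Id&\Phi\\0&\Id\end{pmatrix},\qquad W=U_\Phi^*U_\Phi .
\]
Then $|\phi_j|\le1$. For $i<j$, the function $\phi_j^*\phi_i$ is constant on $[0,1)$, and
\begin{equation}\label{eq:gram}
0\le\phi_j^*\phi_i\le\sum_{l\ge1}\frac1{l(l+j-i)}=\frac{H_{j-i}}{j-i}.
\end{equation}

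Fix a dyadic interval $J\subseteq[0,1)$. The Rademacher functions that are not constant on $J$ are independent random signs on $J$. Choose $p$ and $q$ so that $\omega_j$ is constant on $J$ exactly for $j<p$, and $\sigma_k$ is constant on $J$ exactly for $k\le q$. Then $q\le p$, and on $J$,
\[
\Psi\equiv\Phi-\av\Phi_J=\sum_{j\ge p}\omega_j\phi_je_j^* .
\]
The Hilbert matrix has norm $\pi$. So for $a\in\mathbb C^n$,
\begin{equation}\label{eq:hilbert}
\sum_{j\ge p}\av{|\phi_j^*a|^2}_J\le\frac1{16}\sum_{j\ge p}\Big|\sum_{k\le q}\frac{\sigma_ka_k}{j-k+1}\Big|^2+\frac1{16}\cdot\frac{\pi^2}6\sum_{k>q}|a_k|^2\le|a|^2 .
\end{equation}

\smallskip\noindent\emph{The characteristic.}
Inequality \eqref{eq:hilbert} says that $\av{\Psi\Psi^*}_J\le\Id$. Since $\phi_j^*\phi_i$ is constant, $\av{\Psi^*\Psi}_J$ is diagonal, and it too is at most $\Id$. On $J$ we have $U_\Phi=U_\Psi U_{\av\Phi_J}$. The $A_2$ quantity on $J$ is unchanged by a constant congruence, so we may compute it for $U_\Psi^*U_\Psi$. The averages of this weight and of its inverse are
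\[
\diag\big(\Id,\ \Id+\av{\Psi^*\Psi}_J\big)\qquad\text{and}\qquad\diag\big(\Id+\av{\Psi\Psi^*}_J,\ \Id\big).
\]
The quantity is therefore at most $2$. On an ancestor of $[0,1)$, the function $\Phi$ has mean zero and the averages of $\Phi\Phi^*$ and $\Phi^*\Phi$ only decrease. Off $[0,1)$ we have $W=\Id$. Hence $[W]_{A_2}\le2$.

\smallskip\noindent\emph{The operator and its norm.}
Let $\cD_j$ be the set of dyadic intervals in $[0,1)$ of length $2^{1-2j}$. For $I\in\cD_j$, let $T_I$ be the orthogonal projection onto coordinate $n+j$ of $\mathbb C^{2n}$. Set $T_I=0$ for all other $I$.

Write $U_\Phi f=(g,g')$. Then $\|f\|_W^2=\|g\|_{L^2}^2+\|g'\|_{L^2}^2$, and coordinate $n+j$ of $Wf$ is $\omega_j\phi_j^*g+g_j'$. On $I\in\cD_j$, the vector $\phi_j$ is constant and $h_I=|I|^{-1/2}\omega_j$. So
\begin{equation}\label{eq:coef}
\Big|T_I\int Wfh_I\Big|=\Big|\,|I|^{1/2}\av{\phi_j}_I^*\av g_I+\int g_j'h_I\Big| .
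\end{equation}
Choose $f$ so that $g=\sum_k\sigma_ke_k$ and $g'=0$. Then $\|f\|_W^2=n$ and
\[
\|T_Wf\|_V^2=\frac1{16}\sum_{j\le n}H_j^2\gtrsim n\log^2(2n).
\]

\smallskip\noindent\emph{The testing conditions.}
The diagonal entries of $W$ are at most $2$. Hence $\cT_2\le3\sqrt2$ by Lemma \ref{lem:dual}.

For $\cT_1$, it suffices to consider $J\subseteq[0,1)$, because $T_Wf$ depends only on the restriction of $f$ to $[0,1)$. Let $f=\one_J(a_0,v)$, where $a_0,v\in\mathbb C^n$, and put $a=a_0+\av\Phi_Jv$. Then $g=\one_J(a+\Psi v)$ and $g'=\one_Jv$. Since $\Psi$ has mean zero on $J$, we get $\|f\|_W^2\ge|J|(|a|^2+|v|^2)$.

If $I\in\cD_j$ and $I\subseteq J$, then $j\ge p$ and $\int g_j'h_I=0$. Also, on $I$,
\[
\av g_I=a+\sum_{p\le i<j}\omega_iv_i\phi_i .
\]
By \eqref{eq:coef}, \eqref{eq:hilbert}, \eqref{eq:gram}, and the orthogonality of the $\omega_i$ on $J$, these intervals contribute to $\|T_Wf\|_V^2$ at most
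\[
2|J||a|^2+2|J|\sum_i|v_i|^2\sum_{k\ge1}\frac{H_k^2}{k^2}\lesssim\|f\|_W^2 .
\]
By Lemma \ref{lem:cs}, an interval $I\supsetneq J$ contributes at most
\[
|I|^{-1}\|T_IW(J)T_I\|\,\|f\|_W^2\le2\frac{|J|}{|I|}\|f\|_W^2 .
\]
Summing over these $I$ gives $\cT_1\lesssim1$.
\end{proof}

\subsection{The Radius}

Here no weights are needed.

\begin{proposition}\label{prop:radius}
Let $d=1$ and $W=V=1$.
\begin{itemize}
\item[(i)] For $k\ge0$, the operator $Tf=\langle f,\rho_k\rangle\rho_k$ has norm $1$. It is a band operator of radius $2k$, and it is well-localized with radius $k$. It satisfies $\cT_1,\cT_2\le2^{-(k+1)/2}$ and $\cT_1',\cT_2',\cT_3\le2^{-k-1}$.
\item[(ii)] For $r\ge2$, there is a band operator of radius $r$ with $\|T\|\ge(r-1)/8$, $\cT_1'=\cT_2'=0$ and $\cT_3\le2\cdot2^{-r/2}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The function $\rho_k$ involves only the Haar functions $h_J$ with $J^{(k)}=[0,1)$. This gives both statements about the radius. The testing bounds follow because $\langle\one_I,\rho_k\rangle$ vanishes when $|I|>2^{-k-1}$, and has modulus at most $|I|$ otherwise.

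(ii) Define
\[
Tf=\sum_{n=0}^{r-1}\ \sum_{P\subseteq[0,1),\ |P|=2^{-n}}\ \sum_{p=1}^{r-1}\frac1{|P|}\langle f,\one_{P_+}\rho_{n+p}\rangle\,\one_{P_-}\rho_{n+r-p}.
\]
Each term links Haar functions at tree distance exactly $r$. For $f=\sum_{m=1}^{2r}\rho_m$ we have $\|f\|_{L^2}^2=2r$, and each term contributes $|P|/4$ to $\langle Tf,f\rangle$. So $\langle Tf,f\rangle=r(r-1)/4$, and $\|T\|\ge(r-1)/8$.

The term indexed by $(P,p)$ contributes to $\langle T\one_I,\one_J\rangle$ only if $I\subseteq P_+$, $J\subseteq P_-$, $|I|=2^{-p'}|P|$ and $|J|=2^{-q'}|P|$, with $p'>p$ and $q'>r-p$. In particular $I$ and $J$ must be disjoint, so $\cT_1'=\cT_2'=0$. Moreover, $P$ must be the smallest common ancestor of $I$ and $J$, and fewer than $l=p'+q'-r$ values of $p$ contribute. Thus, when the pairing is nonzero,
\[
|\langle T\one_I,\one_J\rangle|\le l\,\frac{|I||J|}{|P|}=l\,2^{-l/2}\,2^{-r/2}\sqrt{|I||J|}\le2\cdot2^{-r/2}\sqrt{|I||J|}.\qedhere
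\]
\end{proof}

\subsection{Proofs of Theorems \ref{thm:sharp}, \ref{thm:cetsharp} and \ref{thm:wlsharp}}

An example in dimension $k<d$ gives one in dimension $d$: replace $W,V,T$ by $W\oplus\Id$, $V\oplus\Id$, $T\oplus0$. This changes neither the norm, nor the testing constants, nor the characteristics.

\begin{proof}[Proof of Theorem \ref{thm:sharp} and the first part of Theorem \ref{thm:wlsharp}]
The upper bounds follow from Theorems \ref{thm:band}, \ref{thm:band2}, \ref{thm:cet} and \ref{thm:wl}.

All four best constants are at least $\frac13$, since no testing constant exceeds the norm. A Haar multiplier is admissible for each of them, for every $r$, and its local testing constants are dominated by its global ones. Proposition \ref{prop:log} therefore gives the lower bound $\gtrsim\log d$.

Next apply Proposition \ref{prop:2d} with $\eps=\frac1{10}$, in the largest dimension $k\le d$ such that $3\cdot100^{k+1}\le Q$. This gives the lower bound $\gtrsim\min\{d,\log Q\}$. If there is no such $k\ge1$, then $\log Q\lesssim1$ and this bound is trivial. Since $\beta(d,Q)\le\log d+\min\{d,\log Q\}$, all four constants are $\gtrsim\beta(d,Q)$.

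Proposition \ref{prop:radius}(i) with $k=\lfloor r/2\rfloor$ gives $\cC(d,Q,r)\gtrsim2^{r/4}$. With $k=r$, it gives the lower bounds $2^{r/2}$ and $2^r$ for well-localized operators. Part (ii) gives $\cC'(d,Q,r)\gtrsim(r+1)2^{r/2}$ for $r\ge2$, and for $r\le1$ this bound is trivial.

Finally, take $\eps$ small in Proposition \ref{prop:2d} and divide $T$ by $1+17\eps$. This produces the example with $\cT_1\le1$, $\cT_2\le\delta$ and $\|T_W\|\ge2d-\delta$. Letting $\delta\to0$ shows that $\cC(d,\infty,r)\ge2d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cetsharp}]
The upper bounds are in Theorem \ref{thm:cet}. Applying Theorem \ref{thm:band} to the example just constructed gives
\[
2d-\delta\le B(W)+2d\delta+C\sqrt\delta ,
\]
so $\sup_WB(W)=2d$.

Let $B_Q$ be the supremum of $B(W)$ over the weights with $[W]_{A_2}\le Q$. By Theorems \ref{thm:sharp} and \ref{thm:band},
\[
\beta(d,Q)\lesssim\cC(d,Q,0)\le B_Q+C\lesssim B_Q ,
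\]
where the last step uses $B_Q\ge1$.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{thm:wlsharp}]
Keep the notation from the proof of Proposition \ref{prop:2d}, but now take $V=W$. For $I\in\cS_n$ with $n<N$, both $\|E_I^Wf\|_W^2$ and $\|E_{I_-}^Wf\|_W^2$ equal $2^{-n}y^*G^{-1}y$. Hence
\[
\|\Delta_I^Wf\|_W=\|\one_{I_+}f\|_W=2^{-n/2}\kappa .
\]
Let $\psi_I=\Delta_I^Wf/\|\Delta_I^Wf\|_W$, and define an operator on $L^2(W)$ by
\[
\Pi u=\sum_{I\in\cS}(\cE u)_I\,\psi_I,\qquad\text{so that}\qquad\Pi^*u=\sum_{I\in\cS}\langle u,\psi_I\rangle_W\,\one_I\xi_I .
\]
Both $\Pi$ and $\Pi^*$ map the range of each $\Delta_J^W$ to functions supported in $J$. So they are well-localized with radius $0$.

By \eqref{eq:Etest}, $\|\Pi\one_Je\|_W\le(1+11\eps)\|\one_Je\|_W$. Only the intervals $I_k$ of Step 3 contribute to $\Pi^*\one_Je$. Since $\psi_{I_k}$ is constant on each half of $I_k$, \eqref{eq:decay} gives $\|\one_J\psi_{I_k}\|_W^2\le2^{-k}$. As $\|\one_I\xi_I\|_W=\eta$, it follows that
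\[
\|\Pi^*\one_Je\|_W\le4\eta\|\one_Je\|_W\le12\eps\|\one_Je\|_W .
\]
Consequently $T_W=a_1\Pi+a_2\Pi^*$ satisfies $\cT_i\le a_i+12\eps(a_1+a_2)$ for $i=1,2$.

On the other hand, $\langle\Pi f,f\rangle_W=N\kappa\,c^*G^{-1}y$ is real. By \eqref{eq:norms}, \eqref{eq:kappa} and Lemma \ref{lem:blaschke},
\[
\lim_{N\to\infty}\frac{\langle T_Wf,f\rangle_W}{\|f\|_W^2}=(a_1+a_2)\frac{c^*G^{-1}y}{\kappa}\ge(a_1+a_2)\frac{2d-\eps}{1+3\eps}.
\]
Rescale $T_W$ so that $\cT_i\le a_i$, and let $\eps\to0$.
\end{proof}

\begin{remark}
The upper bound $4d^2$ of \cite{ct,kmr} holds for matrix measures on arbitrary atomic filtrations. The dyadic grid is one such filtration, so by Theorem \ref{thm:cetsharp} the constant $4d^2$ is optimal in that generality as well.
\end{remark}

\end{document}
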